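\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bd}{\mathbf d}
\newcommand{\bu}{\mathbf u}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\Op}{\operatorname{Op}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Three-dimensional steady triple-deck equations]{Classical solutions and logarithmic wakes for the three-dimensional steady triple-deck equations}
\author{Claude}
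\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove existence and local uniqueness of classical solutions to the three-dimensional steady triple-deck equations, introduced by Smith, Sykes and Brighton in 1977 for a boundary layer that meets a hump. The domain is the whole half-space. The hump is small, has finite regularity in the streamwise variable and is analytic in the spanwise variable. No symmetry is assumed. We also determine the far wake. The displacement is $A=-\frac13\cE''(z)\log x+O(1)$, where $\cE(z)$ is the kinetic energy of the induced outer flow along a streamwise line. Thus $A$ is unbounded behind every nonzero isolated hump in our class, although the linearized theory predicts decay. The proof rests on three points: (1) a representation of the linear flow by Airy functions; (2) a complex zero-free region for the interaction multiplier, which reconciles upstream influence with a decreasing radius of analyticity; (3) scale-invariant H\"older estimates in Crocco variables.
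\end{abstract}
\maketitle

\section{Introduction}

\subsection{The three-dimensional triple-deck equations}

In Prandtl's theory the pressure in a boundary layer is imposed by the outer flow. This description fails near short obstacles, where the layer displaces the outer flow enough to change the pressure at leading order. The triple-deck theory of Stewartson \cite{St} and Messiter \cite{Me} accounts for this feedback. Smith \cite{Sm} applied it to a two-dimensional hump of height ${\rm Re}^{-5/8}$ and length ${\rm Re}^{-3/8}$. Smith, Sykes and Brighton \cite{SSB} treated a hump whose width is comparable to its length, and their system has become a basic model for roughness elements in laminar flow.

Let $x,y,z$ be the streamwise, normal and spanwise variables, and let $F(x,z)$ be the shape of the wall. After flattening the wall (see the Appendix), the system reads
\begin{equation}\label{TD}
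\left\{\begin{aligned}
&u\p_xu+v\p_yu+w\p_zu+\p_xP-\p_y^2u=0,\\
&u\p_xw+v\p_yw+w\p_zw+\p_zP-\p_y^2w=0,\\
&\p_xu+\p_yv+\p_zw=0,\qquad x\in\R,\ y>0,\\
&(u,v,w)|_{y=0}=0,\qquad (u-y,w)\to(A+F,0)\quad\text{as }y\to\infty,\\
&(u-y,w,P,A)\to0\quad\text{as }x\to-\infty,\\
&P=\cR\,\p_xA .
\end{aligned}\right.
\end{equation}
The pressure $P(x,z)$ and the displacement $A(x,z)$ are unknown. The operator $\cR$ is the Riesz transform with symbol $-ik/\sqrt{k^2+l^2}$, where $(k,l)$ is dual to $(x,z)$. We allow both $z\in\R$ (an isolated hump) and $z\in\R/L\Z$ (a periodic row).

The linearization of \eqref{TD} at the Couette flow $(y,0,0)$ was solved in \cite{SSB}, and nonlinear solutions were computed by Duck and Burggraf \cite{DB}. Goldstein, Sescu, Duck and Choudhari \cite{G1,G2} studied the wake of a row of shorter roughness elements by formal expansions and numerics. They found that nonlinearity changes the far wake and produces logarithmic factors.

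The rigorous steady theory is recent and two-dimensional. Iyer and Maekawa \cite{IM} proved local rigidity of the Couette flow for $F=0$. Dong, Wang, Wu and Zhang \cite{DWWZ} constructed solutions for $F\ne0$ in a strip $0<y<M$, under a smallness condition that depends on $M$. For the unsteady two-dimensional model, see \cite{IV,DG}. In three dimensions the crossflow $w$ is a serious obstacle even when the pressure is given. The unsteady Prandtl equations are well posed under a structural condition that excludes secondary flow \cite{LWY1}, and can be linearly ill posed in Sobolev spaces without it \cite{LWY2}. A stability theorem for the steady three-dimensional Prandtl equations was obtained by Shen, Wang and Yang \cite{SWY}. To our knowledge, no existence theorem is known for \eqref{TD} with a wall that depends on $z$. We prove such a theorem and find the behavior of the solution far downstream.

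\subsection{Main results}

When $\p_yu>0$ we can use the Crocco variable $\eta=u$ in place of $y$. Put
\[
\omega(x,\eta,z)=\p_yu,\qquad \theta=1-\omega^{-1},\qquad W(x,\eta,z)=w .
\]
Then $u-y=\int_0^\eta\theta\,d\eta'$, and \eqref{TD} becomes (see Section 4)
\begin{equation}\label{L}
\left\{\begin{aligned}
&\eta W_x-W_{\eta\eta}+P_z=f,\qquad \eta\theta_x-\theta_{\eta\eta}-W_z=g,\\
&W|_{\eta=0}=0,\qquad \theta_\eta|_{\eta=0}=P_x+h,\\
&P=\cR\Big(\int_0^\infty\theta_x\,d\eta-F_x\Big).
\end{aligned}\right.
\end{equation}
Here $(f,g,h)=\cN(\theta,W,P)$ is given, with $\omega=(1-\theta)^{-1}$, by
\begin{equation}\label{N}
\begin{aligned}
f&=(\omega^2-1)W_{\eta\eta}+P_xW_\eta-WW_z,\\
g&=(\omega^2-1)\theta_{\eta\eta}+2\omega^3\theta_\eta^2+P_x\theta_\eta-(W\theta)_z,\\
h&=\big((1-\theta)^3-1\big)\big|_{\eta=0}\,P_x .
\end{aligned}
\end{equation}

We now describe the functional framework. Write $\phi=\int\hat\phi(x,\eta,l)e^{ilz}dl$, where $dl$ is Lebesgue measure if $z\in\R$ and counting measure on $\frac{2\pi}L\Z$ otherwise. Fix $\sigma_0\in(0,1]$ and set
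\[
\ka=\frac14,\qquad R=R(x)=(1+|x|)^{\frac13},\qquad
\sigma(x)=\sigma_0\Big(1-\frac\ka{12}\int_{-\infty}^xR(x')^{-3-\ka}dx'\Big).
\]
The function $\sigma$ decreases from $\sigma_0$ to $\sigma_0/2$, and $|\sigma'|\le\frac14$. Let $\Delta_t\phi(x)=\phi(x)-\phi(x-t)$ and
\[
\mu_\pm(r)=\Big(\frac rR\Big)^{\frac32}\Big(\frac{r+\eta}{R+\eta}\Big)^{\pm\frac12},\qquad 0<r\le R .
\]
The Banach space $C^\pm_{p,c}$ consists of the functions $\phi$ such that $\hat\phi$ is measurable in $l$, continuous in $(x,\eta)\in\R\times[0,\infty)$, and
\begin{equation}\label{norm}
\|\phi\|_{C^\pm_{p,c}}=\int\sup_{x,\eta}\ \sup_{0<t\le R^3/2}
e^{\sigma(x)|l|}R^p\Big(1+\frac\eta R\Big)^c\Big(|\hat\phi|+\frac{|\Delta_t\hat\phi|}{\mu_\pm(t^{1/3})}\Big)\,dl<\infty .
\end{equation}
Functions of $(x,z)$ are regarded as constant in $\eta$. Let $\Lambda=1+|\p_z|$ and $\nabla=(\p_x,\p_z)$. The solution space $\cX$ consists of the triples $(\theta,W,P)$ with $W|_{\eta=0}=0$ and
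\begin{gather*}
\theta\in C^+_{1-\ka,\frac12},\quad \theta_x\in C^+_{4-\ka,\frac32},\quad
\theta_{\eta\eta}\in C^-_{3-\ka,\frac12},\quad \eta\theta_{xx},\ \theta_{x\eta\eta}\in C^-_{6-\ka,\frac12},\\
\Lambda W,\ \eta\Lambda W_\eta\in C^+_{3-\ka,1},\quad \Lambda W_x\in C^-_{6-\ka,1},\quad \Lambda W_{\eta\eta}\in C^+_{5-\ka,2},\\
P\in C^+_{3-\ka,0},\quad \nabla P,\ \nabla^2P\in C^+_{5-\ka,0}.
\end{gather*}
The space $\cY$ consists of the triples $(f,g,h)$ with
\[
\Lambda f\in C^+_{5+\ka,2},\quad g\in C^-_{3+\ka,\frac12},\quad g_x\in C^-_{6+\ka,\frac12},\quad
h\in C^+_{2+\ka,0},\quad h_x\in C^+_{5+\ka,0}.
\]
Each carries the sum of the listed norms. For the wall we use the space $\cF$ with norm
\[
\|F\|_\cF=\int e^{\sigma_0|l|}\sup_x\sum_{j=0}^3R^{\ka+3j}|\p_x^j\hat F(x,l)|\,dl .
\]
For example, $e^{-x^2-z^2}$ and $F_1(x)e^{-z^2}$ with $F_1\in C^3_c(\R)$ belong to $\cF$. In these spaces the argument of $\cR$ in \eqref{L} lies in $L^2_x$ for almost every $l$, so $\cR$ is defined on it by its symbol.

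We begin with the linear problem.

\begin{thm}\label{T1}
For $(f,g,h)\in\cY$ and $F\in\cF$, the system \eqref{L} has a unique solution in $\cX$. It satisfies
\[
\|(\theta,W,P)\|_\cX\le C\big(\|(f,g,h)\|_\cY+\|F\|_\cF\big),
\]
where $C$ depends only on $\sigma_0$.
\end{thm}

The second theorem solves the nonlinear problem.

\begin{thm}\label{T2}
There are $\delta_0,\delta_1,C>0$, depending only on $\sigma_0$, with the following property. Let $F$ be real and $\delta:=\|F\|_\cF\le\delta_0$. Then \eqref{L}--\eqref{N} has exactly one solution with $\|(\theta,W,P)\|_\cX\le\delta_1$, and its norm is at most $C\delta$. It defines a classical solution $(u,v,w,P,A)$ of \eqref{TD}: all derivatives in the equations are continuous up to $y=0$. Moreover,
\[
|\p_yu-1|\le C\delta(1+|x|)^{-\frac14},\qquad |\p_yw|\le C\delta(1+|x|)^{-\frac54}.
\]
\end{thm}

To describe the wake, define
\begin{equation}\label{E}
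D=-\int_{-\infty}^x\p_zP\,dx',\qquad \cE(z)=\frac12\int_\R(P^2+D^2)\,dx .
\end{equation}
The vector $(-P,D)$ is the tangential velocity that the hump induces at the base of the outer flow. Also set
\[
I=\int_0^\infty e^{-t^3/9}dt,\qquad \Psi(Y)=\frac1I\int_0^Ye^{-t^3/9}dt .
\]

\begin{thm}\label{T3}
For the solution of Theorem \ref{T2}, the function $\cE$ is finite and analytic. Let $e(x)=\delta^2+\delta x^{-1/12}$ and $Y=yx^{-1/3}$. Uniformly in $x\ge2$, $y>0$ and $z$,
\begin{align*}
A&=-\tfrac13\,\cE''(z)\log x+O(e(x)),\\
u-y&=-\tfrac13\,\cE''(z)\,\Psi(Y)\log x+O(e(x)),\\
x^{\frac13}\big(\p_yu|_{y=0}-1\big)&=-\tfrac1{3I}\,\cE''(z)\log x+O(e(x)),\\
xw&=-\tfrac19\,\cE'(z)\,Y\Psi'(Y)\log x+O\big(e(x)Y^{-\frac12}\big).
\end{align*}
If $z\in\R$ and $F\not\equiv0$, then $\cE''$ takes both signs. In particular, $A$ is unbounded above and below.
\end{thm}

\begin{rem}
The wake in Theorem \ref{T3} is a nonlinear effect. For the linearized problem, $f=g=h=0$, the estimate \eqref{bpart} below gives $|A+F|\le C\delta x^{-1/4}$. So the linear approximation is not uniformly valid, however small the isolated hump is. This is a rigorous counterpart of the phenomenon found formally in \cite{G2} for a different roughness scaling.
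\end{rem}

\begin{rem}
Uniqueness is asserted only among solutions that are small in $\cX$. We do not know whether analyticity in $z$ can be weakened. The theorems concern the model \eqref{TD}, whose derivation from the Navier--Stokes equations we treat as formal.
\end{rem}

\subsection{Main difficulties and key ideas}

Our starting point is the linear scheme of \cite{DWWZ}, which builds on \cite{IM}. One splits the solution into a forced part and a part driven by the pressure. The first is given by a Green's function made of Airy functions. The second is explicit. The interaction law then reduces to division by a scalar multiplier, which must be shown not to vanish. Three further difficulties arise here.

The first is that the crossflow loses one derivative in $z$. For evolution problems, such a loss is absorbed by a radius of analyticity that decreases in time \cite{SC}, and decay can keep the radius positive forever \cite{PZ}. But \eqref{TD} is not an evolution in $x$. The pressure carries information upstream, from places where the radius is small to places where it has to be large. The key observation is that the multiplier
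\[
m(s,l)=1+\gamma s^{\frac13}\sqrt{l^2-s^2},\qquad s=ik,\quad\gamma>0,
\]
has no zeros in a complex region that reaches ${\rm Re}\,s=|l|/2$. Hence the influence of the mode $l$ at distance $t$ upstream is damped by $e^{-|l|t/4}$. This beats the variation of the weight $e^{\sigma(x)|l|}$.

The second is that $v$ grows linearly in $y$, so that $v\p_y$ is not a perturbation on the half-space. Crocco variables remove $v$ and make the system quasilinear. We therefore need maximal regularity up to the degenerate boundary $\eta=0$. The two moduli $\mu_\pm$ provide it in spaces that are algebras.

The third is the lift-up term $W_z$ in \eqref{L}, which turns a crossflow of size $1/x$ into a displacement of order one. The crossflow has a tail $W\sim D/\eta$, so that $f\sim\eta^{-2}$. The strength of the wake is governed by the moment $\int\eta f\,d\eta$, which diverges logarithmically. Cutting it off at the viscous height $\eta=x^{1/3}$ gives the factor $\frac13\log x$.

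\subsection{Notation and organization of the paper}

We write $a\lesssim b$ if $a\le Cb$, with $C$ depending only on $\sigma_0$ and on fixed exponents. We write $a\simeq b$ if $a\lesssim b\lesssim a$. Complex powers are principal, $t_-=\max(-t,0)$ and $\langle x\rangle=1+|x|$. At fixed $l$, $\Lambda$ denotes the number $1+|l|$.

Section 2 contains the nonlinear estimates. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5. The Appendix recalls the formal derivation of \eqref{TD}.

\section{Functional spaces and nonlinear estimates}

For $r\le R$ the moduli satisfy
\begin{equation}\label{mu}
(r/R)^2\le\mu_+\le(r/R)^{\frac32}\le\mu_-\le r/R,\qquad \eta\mu_-\le(R+\eta)\mu_+ .
\end{equation}
As functions of $r$, $\mu_\pm/r$ is nondecreasing and $\mu_\pm/r^2$ is nonincreasing. As functions of $\eta$, $\mu_+$ is nondecreasing and $\mu_-$ is nonincreasing. In particular, the trace at $\eta=0$ maps $C^+_{p,c}$ into $C^+_{p,0}$. Note also that $R(x-t)\simeq R(x)$ for $|t|\le R^3/2$.

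\begin{lem}\label{calc}
{\rm(i)} The following inclusions are continuous:
\[
C^+_{p,c}\subset C^-_{p,c},\qquad \eta\, C^-_{p,c}\subset C^+_{p-1,c-1},\qquad
C^\pm_{p,c}\cdot C^\pm_{p',c'}\subset C^\pm_{p+p',c+c'} .
\]
{\rm(ii)} We have $\|\phi_z\|_{C^\pm_{p-\ka,c}}\lesssim\|\phi\|_{C^\pm_{p,c}}+\|\phi_x\|_{C^\pm_{p+3,c}}$.
\end{lem}

\begin{proof}
(i) The first two inclusions follow from \eqref{mu}. For the third, use
\[
\Delta_t(\phi_1\phi_2)=(\Delta_t\phi_1)\phi_2+\phi_1(\cdot-t)\Delta_t\phi_2,\qquad \sigma(x-t)\ge\sigma(x),
\]
the inequality $e^{\sigma|l|}\le e^{\sigma|l-l'|}e^{\sigma|l'|}$, and Young's inequality in $l$.

(ii) Fix $x$, put $T=R^3/4$, and write
\[
\hat\phi(x)=\hat\phi(x-T)+\int_0^T\p_x\hat\phi(x-t')\,dt'.
\]
For $0\le t'\le T$ we have $\sigma(x-t')-\sigma(x)\ge c_0t'R^{-3-\ka}$, with $c_0=c_0(\sigma_0)>0$. The bound on $|l||\hat\phi|$ follows from
\[
|l|e^{-c_0|l|TR^{-3-\ka}}\lesssim R^\ka,\qquad \int_0^T|l|e^{-c_0|l|t'R^{-3-\ka}}dt'\lesssim R^{3+\ka}.
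\]
If $t\le T$, the same argument applies to $\Delta_t\hat\phi$. If $T\le t\le2T$, then $\mu_\pm(t^{1/3})\simeq1$ and the bound on $|l||\hat\phi|$ suffices.
\end{proof}

\begin{lem}\label{aux}
Let $\bu=(\theta,W,P)\in\cX$. Then, with norms $\lesssim\|\bu\|_\cX$,
\begin{gather}
\theta_z\in C^+_{1-2\ka,\frac12},\qquad \eta\theta_{xz}\in C^-_{3-2\ka,\frac12},\qquad \eta W_{zz}\in C^+_{2-2\ka,0},\label{aux1}\\
\theta_\eta\in C^-_{2-\ka,\frac12},\qquad \theta_{x\eta}\in C^-_{5-\ka,\frac12},\qquad \Lambda W_\eta,\ W/\eta\in C^+_{4-\ka,2}.\label{aux2}
\end{gather}
\end{lem}

\begin{proof}
For \eqref{aux1}, apply Lemma \ref{calc}(ii) to $\theta$, $\eta\theta_x$ and $\eta W_z$. Here $\eta W_{xz}\in C^+_{5-\ka,0}$ by Lemma \ref{calc}(i).

For \eqref{aux2} we use the elementary inequality
\begin{equation}\label{interp}
|\phi'(\eta)|\le2\lambda^{-1}\sup_{[\eta,\eta+\lambda]}|\phi|+\lambda\sup_{[\eta,\eta+\lambda]}|\phi''| .
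\end{equation}
Take $\lambda=R$ and apply it to $\hat\theta$, $\hat\theta_x$ and their differences $\Delta_t$. Since $\mu_-$ is nonincreasing in $\eta$, this gives the first two claims.

In the region $\eta\ge R$, the last two claims follow from the bounds on $\eta\Lambda W_\eta$ and $W$. Let $\eta\le R$. Then \eqref{interp} with $\lambda=R$ bounds $\Lambda\hat W_\eta$. For $\Delta_t\Lambda\hat W_\eta$ take $\lambda=R(t/R^3)^{1/4}$, and estimate $\Delta_t\Lambda\hat W$ by means of $\Lambda W_x$. The resulting weight is
\[
\lambda^{-1}tR^{\ka-6}+\lambda R^{\ka-5}(t/R^3)^{\frac12}=2R^{\ka-4}(t/R^3)^{\frac34}\le2R^{\ka-4}\mu_+(t^{\frac13}).
\]
Finally, $W/\eta$ is the average of $W_\eta$ over $[0,\eta]$, and $\mu_+$ is nondecreasing in $\eta$.
\end{proof}

\begin{prop}\label{nonlin}
There is $\delta_*>0$ such that, if $\|\bu\|_\cX,\|\bu'\|_\cX\le\delta_*$, then $|\theta|\le\frac12$ and
\[
\|\cN(\bu)-\cN(\bu')\|_\cY\lesssim\big(\|\bu\|_\cX+\|\bu'\|_\cX\big)\|\bu-\bu'\|_\cX .
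\]
\end{prop}

\begin{proof}
The space $C^+_{1-\ka,1/2}$ is an algebra. Hence $\theta\mapsto\omega^j-1$ is given by a convergent power series near $0$ in this space, and is Lipschitz there. Multiplication by $\omega^j$ preserves all the spaces below. We apply Lemmas \ref{calc}(i) and \ref{aux} term by term.

The terms of $f$, and the terms
\[
\omega^3\theta_zW_{\eta\eta},\quad(\omega^2-1)W_{z\eta\eta},\quad P_{xz}W_\eta,\quad P_xW_{z\eta},\quad W_z^2,\quad \frac W\eta\,\eta W_{zz}
\]
that make up $f_z$, belong to $C^+_{6-3\ka,2}$. The terms of $g$ belong to $C^-_{4-3\ka,1/2}$. The derivative $g_x$ is a linear combination of
\begin{gather*}
(\omega^2-1)\theta_{x\eta\eta},\quad\omega^3\theta_x\theta_{\eta\eta},\quad\omega^3\theta_\eta\theta_{x\eta},\quad\omega^4\theta_x\theta_\eta^2,\quad P_{xx}\theta_\eta,\quad P_x\theta_{x\eta},\\
W_{xz}\theta,\quad W_z\theta_x,\quad W_x\theta_z,\quad\frac W\eta\,\eta\theta_{xz},
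\end{gather*}
and each of these belongs to $C^-_{7-3\ka,1/2}$. Both $h$ and $h_x$ belong to $C^+_{6-2\ka,0}$. Since $1-3\ka=\ka$, we obtain $\cN(\bu)\in\cY$. Every term contains at least two factors that are Lipschitz in $\bu$ and vanish at $\bu=0$. This gives the estimate.
\end{proof}

\section{The solvability of the linear system}

\subsection{Green's functions}

Let $\Sigma=\{s\ne0:|\arg s|\le\frac{2\pi}3\}$. For $s\in\Sigma$ we write $r=|s|^{-1/3}$ and $Y=\eta/r$. The Dirichlet and Neumann Green's functions of $s\eta-\p_\eta^2$ on $(0,\infty)$ are
\begin{align*}
G_D(\eta,\eta')&=\pi s^{-\frac13}\Ai(s^{\frac13}\eta_>)\,(\Bi-\sqrt3\Ai)(s^{\frac13}\eta_<),\\
G_N(\eta,\eta')&=\pi s^{-\frac13}\Ai(s^{\frac13}\eta_>)\,(\Bi+\sqrt3\Ai)(s^{\frac13}\eta_<),
\end{align*}
where $\eta_>=\max(\eta,\eta')$ and $\eta_<=\min(\eta,\eta')$. The second is the half-line form of the Green's function in \cite{DWWZ}. We use the same letters for the integral operators.

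We need the following facts from \cite[Chapter 9]{NIST}:
\begin{gather*}
\Ai\Bi'-\Ai'\Bi=\tfrac1\pi,\qquad \int_0^\infty\Ai=\tfrac13,\\
\Bi(0)=\sqrt3\Ai(0)>0,\qquad \Bi'(0)=-\sqrt3\Ai'(0)>0 .
\end{gather*}
Moreover, for $s\in\Sigma$ with $|s|=1$, $j=0,1$ and $b=\frac23{\rm Re}\,s^{1/2}\ge\frac13$,
\begin{equation}\label{airy}
e^{bY^{3/2}}|\Ai^{(j)}(s^{\frac13}Y)|+e^{-bY^{3/2}}|\Bi^{(j)}(s^{\frac13}Y)|\lesssim(1+Y)^{\frac j2-\frac14}.
\end{equation}

\begin{lem}\label{green}
Let $s\in\Sigma$, and let $\varpi>0$ satisfy $\varpi(Y')\le(1+|Y-Y'|)^3\varpi(Y)$.
\begin{itemize}
\item[(i)] If $|\phi|\le\min(Y,1)^{\ka-2}\varpi(Y)$, then
\[
(1+Y)|G_D\phi|+(1+Y)^{-\frac12}|\eta\p_\eta G_D\phi|\lesssim r^2\varpi(Y).
\]
\item[(ii)] If $|\phi|\le Y^{-1/2}$, then $|G_N\phi|\lesssim r^2(1+Y)^{-3/2}$.
\item[(iii)] The function $S=G_D1$ satisfies $|\p_\eta^jS|\lesssim r^{2-j}(1+Y)^{-1-j}$ for $j=0,1,2$.
\end{itemize}
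\end{lem}

\begin{proof}
By scaling we may take $r=1$. We have $|Y^{3/2}-Y'^{3/2}|\ge|Y-Y'|\max(Y,Y')^{1/2}$. So \eqref{airy} gives, for both kernels and some $c_0>0$,
\begin{equation}\label{Gbd}
|\p_Y^jG(Y,Y')|\lesssim(1+Y)^{\frac{j-1}2}e^{-c_0(1+Y)^{1/2}|Y-Y'|},\qquad j=0,1 .
\end{equation}
Hence $\int|\p_Y^jG|\,\varpi\,dY'\lesssim(1+Y)^{j/2-1}\varpi(Y)$. This handles the region $Y'\ge1$ in (i) and (ii). For $Y'\le1$ we use $|G_N|\lesssim e^{-Y}$ and
\[
|G_D|+Y|\p_YG_D|\lesssim Y'e^{-Y}.
\]
The last bound holds because $\Bi-\sqrt3\Ai$ vanishes at $0$.

For (iii), let $\chi$ be smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Then $S-\chi/(sY)=G_D\phi$ with $|\phi|\lesssim(1+Y)^{-3}$. By \eqref{Gbd}, this difference is $O((1+Y)^{-4})$ and its derivative is $O((1+Y)^{-7/2})$. Finally, $S''=sYS-1$.
\end{proof}

\subsection{The interaction multiplier}

Fix $l$ and define
\[
\Sigma_l=\Sigma\setminus\big\{\tfrac{|l|}2+\lambda e^{i\alpha}:\lambda>0,\ |\alpha|<\tfrac\pi3\big\},\qquad
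\zeta=(|l|+s)^{\frac12}(|l|-s)^{\frac12}.
\]
On $\Sigma_l$ we have $|\zeta|\simeq|s|+|l|$. For $s=ik$ we have $\zeta=\sqrt{k^2+l^2}$. Replacing $(\p_x,\p_z)$ by $(s,il)$ in \eqref{L} gives
\begin{equation}\label{ode}
\left\{\begin{aligned}
&s\eta W-W''+ilP=f,\qquad s\eta\theta-\theta''-ilW=g,\\
&W(0)=0,\qquad\theta'(0)=sP+h,\qquad P=-\frac{s^2}\zeta\Big(\int_0^\infty\theta\,d\eta-F\Big).
\end{aligned}\right.
\end{equation}
In this subsection $\bd=(f,g,h,F)$ consists of continuous functions $f=O((1+\eta)^{-2})$ and $g=O((1+\eta)^{-1/2})$, and of two complex numbers.

We set $W=W^e+W^b$ and $\theta=\theta^e+\theta^b$, where
\begin{equation}\label{split}
\begin{aligned}
W^e&=G_Df,&\theta^e&=G_N(ilW^e+g)+\frac{\Ai(s^{1/3}\eta)}{s^{1/3}\Ai'(0)}\,h,\\
W^b&=-ilPS,\qquad&\theta^b&=-P\Big(\frac{l^2}sS'+\frac{\zeta^2\Ai(s^{1/3}\eta)}{s^{4/3}\Ai'(0)}\Big).
\end{aligned}
\end{equation}
Since $(s\eta-\p_\eta^2)S'=-sS$ and $S''(0)=-1$, the differential equations and the wall conditions hold for any $P$. Since $S(0)=S(\infty)=0$,
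\[
\int_0^\infty\theta^b\,d\eta=\gamma\zeta^2s^{-\frac53}P,\qquad\gamma=-\frac1{3\Ai'(0)}>0 .
\]
So the last condition in \eqref{ode} is equivalent to
\begin{equation}\label{P}
mP=\frac{s^2}\zeta\Big(F-\int_0^\infty\theta^e\,d\eta\Big),\qquad m=1+\gamma s^{\frac13}\zeta .
\end{equation}

\begin{lem}\label{mult}
On $\Sigma_l$ we have $|m|\simeq1+|s|^{1/3}|\zeta|$, uniformly in $l$.
\end{lem}

\begin{proof}
By symmetry let ${\rm Im}\,s\ge0$. The arguments of $s^{1/3}$, $(|l|+s)^{1/2}$ and $(|l|-s)^{1/2}$ lie in $[0,\frac{2\pi}9]$, $[0,\frac\pi3]$ and $[-\frac\pi2,0]$, respectively. Therefore $|\arg(s^{1/3}\zeta)|\le\frac{5\pi}9<\pi$.
\end{proof}

Thus \eqref{split}--\eqref{P} define a solution of \eqref{ode} that is holomorphic in $s\in\Sigma_l$. To estimate it, let $0<\e\le1$ and $\varpi_\e(Y)=(1+Y)^{1/2}(1+\e Y)^{-5/2}$, and put
\[
|\bd|_{r,\e}=r^5\sup_Y\frac{\min(Y,1)^{2-\ka}\Lambda|f(rY)|}{\varpi_\e(Y)}+r^3\sup_YY^{\frac12}|g(rY)|+r^2|h|+|F| .
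\]
Note that $|\bd|_{r,\e}\le|\bd|_{r,1}$. Consider a family of linear maps $M(s)$ such that $M(s)\bd\,(\eta)$ is holomorphic in $s\in\Sigma_l$ and continuous in $\eta$. We say that $M$ has \emph{type} $(p,a,c)$ if
\begin{equation}\label{type}
|M(s)\bd\,(\eta)|\lesssim r^{-p}(1+Y)^a(1+\e Y)^{-a-c}\,|\bd|_{r,\e}
\end{equation}
uniformly in $l$, $s\in\Sigma_l$, $\eta\ge0$ and $\e\in(0,1]$.

\begin{lem}\label{symb}
As functions of $\bd$, the following quantities have the indicated types.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c||c|c}
\Lambda W&(3,-\frac12,1)&\theta&(1,-\frac12,\frac12)\\
s\Lambda W&(6,-\frac12,1)&s\theta&(4,-\frac32,\frac32)\\
\eta\Lambda W'&(3,1,1)&s^2\eta\theta&(6,-\frac12,\frac12)\\
\Lambda(s\eta W+ilP)&(5,\frac12,2)&P,\ \ lP/s&(3,0,0)\\
W^b&(4,-1,1)&sP,\ lP,\ s^2P,\ slP,\ l^2P&(5,0,0)\\
\Lambda^{-1}\theta^b&(2,-\frac32,\frac32)&&
\end{array}
\]
\end{lem}

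\begin{proof}
Let $|\bd|_{r,\e}=1$. Lemma \ref{green}(i) gives
\[
\Lambda|W^e|\lesssim r^{-3}(1+Y)^{-1}\varpi_\e,\qquad \Lambda|\eta\p_\eta W^e|\lesssim r^{-3}(1+Y)^{\frac12}\varpi_\e .
\]
Hence $|ilW^e+g|\lesssim r^{-3}Y^{-1/2}$, and Lemma \ref{green}(ii) gives $|\theta^e|\lesssim r^{-1}(1+Y)^{-3/2}$. In particular $\int|\theta^e|\,d\eta\lesssim1$. By \eqref{P} and Lemma \ref{mult},
\[
|P|\lesssim\frac{r^{-5}}{|\zeta|(r+|\zeta|)} .
\]
Since $|\zeta|\simeq r^{-3}+|l|$, we have $r+|\zeta|\gtrsim1$. Therefore
\[
|\zeta||P|\lesssim r^{-6},\qquad(1+|\zeta|)|\zeta||P|\lesssim r^{-5},
\]
which gives all the entries for $P$. By Lemma \ref{green}(iii),
\begin{gather*}
\Lambda|\p_\eta^jW^b|\lesssim r^{-3-j}(1+Y)^{-1-j}\quad(j=0,1,2),\qquad|W^b|\lesssim r^{-4}(1+Y)^{-1},\\
|\theta^b|\lesssim\frac{|\zeta|}{r+|\zeta|}\,r^{-1}(1+Y)^{-2}\lesssim\min\Big(1,\frac\Lambda r\Big)r^{-1}(1+Y)^{-2}.
\end{gather*}
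The other entries follow from these bounds, the inequality $1+\e Y\le1+Y$, and the identity $s\eta W+ilP=s\eta W^e+\p_\eta^2W^b$.
\end{proof}

\subsection{Weighted estimates}

We pass from symbols to operators with a holomorphic reproducing formula of the kind used in \cite{Mc}. The argument is a weighted version of the usual proof of multiplier theorems in H\"older spaces; compare \cite{Am}. Let
\[
\psi(s)=c_\psi\exp(-s^{\frac12}-s^{-\frac12}),\qquad\text{with }c_\psi\text{ chosen so that }\int_0^\infty\psi(\tau)\frac{d\tau}\tau=1 .
\]
On $\Sigma$, the function $\psi$ decays faster than any power at $0$ and at $\infty$. By Cauchy's theorem, $\int_0^\infty\psi(\tau s)\frac{d\tau}\tau=1$ for $s\in\Sigma$. For $\bd\in\cY\times\cF$ define, at each $l$,
\begin{gather*}
K_\tau(t)=\frac1{2\pi i}\int_{i\R}e^{st}\psi(\tau s)M(s)\,ds,\qquad U_\tau(x)=\int_\R K_\tau(t)\hat\bd(x-t)\,dt,\\
\widehat{\Op(M)\bd}=\int_0^\infty U_\tau\frac{d\tau}\tau .
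\end{gather*}

\begin{prop}\label{op}
Let $M$ have type $(p,a,c)$, with $0\le c<p-\ka$, $p+a\le\frac{11}2$ and $p\le6$. Then the last integral converges absolutely, locally uniformly in $(x,\eta)$. The operator $\Op(M)$ is bounded from $\cY\times\cF$ to $C^-_{p-\ka,c}$. If $p\le5$, it is bounded into $C^+_{p-\ka,c}$.
\end{prop}

\begin{proof}
The norm of $\bd$ is an integral in $l$. We fix $l$ and normalize its integrand to be $1$. In this proof $r=\tau^{1/3}$ and $Y=\eta/r$.\smallskip

\textbf{Step 1.} Kernel bounds.\smallskip

For $t\ge0$, move the contour to the rays $\arg s=\pm\frac{2\pi}3$. For $t<0$, move it to $\frac{|l|}2+e^{\pm i\pi/3}\R_+$, where ${\rm Re}\,s\ge\frac12\max(|l|,|s|)$. In both cases
\[
|e^{st}|\le e^{-|s||t|/4}e^{-|l|t_-/4}
\]
on the new contour. Replacing $|s|^{-1/3}$ by $\tau^{1/3}$ in \eqref{type} costs a fixed power of $\tau|s|+(\tau|s|)^{-1}$, which $\psi(\tau s)$ absorbs. So, for $j=0,1$ and any fixed datum $\bd_0$,
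\begin{equation}\label{K}
|\tau^j\p_t^jK_\tau(t)\bd_0|\lesssim\frac{e^{-|l|t_-/4}}{\tau(1+|t|/\tau)^4}\;r^{-p}(1+Y)^a(1+\e Y)^{-a-c}|\bd_0|_{r,\e}.
\end{equation}
The moments of order $0,1,2$ of $\p_t^jK_\tau\bd_0$ vanish, because its Fourier transform vanishes to infinite order at $0$. Since $-\frac14\le\sigma'\le0$,
\begin{equation}\label{shift}
e^{\sigma(x)|l|}e^{-|l|t_-/4}\le e^{\sigma(x')|l|}\quad\text{for all $x'$ between $x$ and $x-t$}.
\end{equation}

\textbf{Step 2.} Large scales $r\ge R$.\smallskip

Let $R'=R(x')$. We use $(R'+\eta)^2\ge\max(\eta^2,R'^\ka\eta^{2-\ka})$ for $f$, and $R'+\eta\ge\eta$ for $g$. The definitions of $\cY$ and $\cF$ then give, for all $r>0$,
\begin{equation}\label{far}
\begin{aligned}
e^{\sigma(x')|l|}|\hat\bd(x')|_{r,1}&\lesssim R'^{-\ka}\Big[\Big(\frac r{R'}\Big)^{3+\ka}+\Big(\frac r{R'}\Big)^3+\Big(\frac r{R'}\Big)^{\frac52}+\Big(\frac r{R'}\Big)^2+1\Big]\\
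&\lesssim1+r^{3+\ka}R'^{-3-2\ka}.
\end{aligned}
\end{equation}
The five terms come from $f,f,g,h,F$, in this order. Put $\mathsf w=R^{\ka-p}(1+\eta/R)^{-c}$. The function $R^{-3-2\ka}$ is integrable. Hence \eqref{K} with $\e=1$ and \eqref{shift} yield
\begin{equation}\label{large}
e^{\sigma(x)|l|}|\tau^j\p_x^jU_\tau|\lesssim r^{\ka-p}(1+Y)^{-c}\le(R/r)^{p-\ka-c}\,\mathsf w,\qquad r\ge R .
\end{equation}

\textbf{Step 3.} Small scales $r\le R$.\smallskip

Take $\e=r/R$. Let $\mathbf q(t)$ be the Taylor polynomial of $t\mapsto\hat\bd(x-t)$ at $t=0$, of degrees $0,1,1,2$ in the components $f,g,h,F$. By the moment conditions, we may subtract it from $\hat\bd(x-t)$ in the formula for $\p_x^jU_\tau(x)$. Set
\[
J(t)=e^{\sigma(x)|l|}e^{-|l|t_-/4}\,|\hat\bd(x-t)-\mathbf q(t)|_{r,\e}.
\]

First let $|t|\le R^3/3$. Then the H\"older bounds in \eqref{norm} apply to $x$ and any point between $x$ and $x-t$. We have
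\[
\mu_\pm(|t|^{\frac13})\lesssim\Big(1+\frac{|t|}\tau\Big)\mu_\pm(r),\qquad
\mu_\pm(r)=\e^{\frac32\pm\frac12}\Big(\frac{1+Y}{1+\e Y}\Big)^{\pm\frac12}.
\]
By \eqref{shift}, the weighted Taylor remainders of $\Lambda f,g,h,F$ are therefore at most $C(1+|t|/\tau)^3$ times
\[
R^{-5-\ka}\e^2\varpi_\e(Y),\qquad \tau R^{-6-\ka}\e(1+Y)^{-\frac12},\qquad \tau R^{-5-\ka}\e^2,\qquad \tau^3R^{-9-\ka},
\]
respectively. Thus $J(t)\lesssim\e^7(1+|t|/\tau)^3$. This growth is harmless: the proof of \eqref{K} gives the same bound with the exponent $4$ replaced by any larger number, and here we use the exponent $5$.

For $|t|\ge R^3/3$, \eqref{far} and the bounds on the coefficients of $\mathbf q$ give
\[
J(t)\lesssim(|t|/R^3)^2+R^{3+\ka}R(x-t)^{-3-2\ka}.
\]
Combining the two regions,
\[
\int_\R\tau^{-1}(1+|t|/\tau)^{-5}J(t)\,dt\lesssim\e^7R^\ka .
\]
With $\beta=\frac{r+\eta}{R+\eta}\in[\e,1]$, we conclude that
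\begin{equation}\label{small}
e^{\sigma(x)|l|}|\tau^j\p_x^jU_\tau|\lesssim\e^{7-p-a}\beta^a\,\mathsf w\le\mu_\pm(r)\,\mathsf w,\qquad r\le R .
\end{equation}
It suffices to check the last inequality at $\beta=1$ and $\beta=\e$. There it reads $p+a\le\frac{11}2$ and $7-p\ge\frac32\pm\frac12$, which are our assumptions.\smallskip

\textbf{Step 4.} Summation.\smallskip

Integrating \eqref{large} and \eqref{small} in $dr/r$ gives absolute convergence and the bound $C\mathsf w$. Now let $0<t\le R^3/2$. For $x'\in[x-t,x]$ we have $\sigma(x')\ge\sigma(x)$ and $R(x')\simeq R$. Using both $j=0$ and $j=1$, we see that $\Delta_tU_\tau$ obeys \eqref{large} and \eqref{small} with an extra factor $\min(1,t/r^3)$. Finally, the monotonicity of $\mu_\pm/r$ and $\mu_\pm/r^2$ and \eqref{mu} give
\[
\int_0^R\min\Big(1,\frac t{r^3}\Big)\mu_\pm(r)\frac{dr}r+\frac t{R^3}\lesssim\mu_\pm(t^{\frac13}).
\]
Integration in $l$ completes the proof.
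\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Define $(\theta,W,P)$ by applying $\Op$ to the symbols \eqref{split}--\eqref{P}. Every type in Lemma \ref{symb} satisfies the hypotheses of Proposition \ref{op}. By locally uniform convergence, multiplying a symbol by $s$ corresponds to applying $\p_x$, and $\eta\p_\eta$ commutes with $\Op$. We obtain $\Lambda(\eta W_x+P_z)\in C^+_{5-\ka,2}$, together with all the bounds that define $\cX$ except those on $\Lambda W_{\eta\eta}$, $\theta_{\eta\eta}$ and $\theta_{x\eta\eta}$.

We check \eqref{L} at fixed $l$. Suppose first that $\hat\bd$ has compact support in $x$. The Fourier transform of $U_\tau$ in $x$ is then $\psi(ik\tau)M(ik)$ applied to that of $\hat\bd$. So the $\tau$-pieces of $(\theta,W,P)$ solve \eqref{L} with data $\psi(\tau\p_x)\hat\bd$. Integrate in $d\tau/\tau$ over $(1/n,n)$ and let $n\to\infty$. The data converge in $L^2_{loc}$, and in $L^2_x$ for each $\eta$, by Plancherel's theorem. The unknowns converge pointwise and are dominated by the weights of Proposition \ref{op}. In particular, $\hat P$ and $\int\hat\theta_x\,d\eta$ converge in $L^2_x$. Thus the equations, the Dirichlet condition and the interaction law pass to the limit. So does the Neumann condition, written as
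\[
\theta(\eta)=\theta(0)+\eta(P_x+h)+\int_0^\eta(\eta-\eta')(\eta'\theta_x-W_z-g)\,d\eta'.
\]
For general data, apply this to $\chi(x/n)\hat\bd$, where $\chi\in C_c^\infty$ equals $1$ near $0$. These data are uniformly bounded in the norms at fixed $l$, and dominated convergence applies again.

The three remaining bounds now follow from
\[
W_{\eta\eta}=(\eta W_x+P_z)-f,\qquad\theta_{\eta\eta}=\eta\theta_x-W_z-g,
\]
and the $x$-derivative of the second identity.

For uniqueness, let $\bd=0$. For almost every $l$, the functions $\hat W$, $\hat\theta_x$ and $\hat P$ are square integrable, and $\hat\theta_x\in L^1_\eta L^2_x$. Denote their Fourier transforms in $x$ by $\tilde W$, $ik\tilde\theta$ and $\tilde P$. For almost every $k$, the triple $(\tilde\theta,\tilde W,\tilde P)$ solves \eqref{ode} with $s=ik$ and zero data. The $L^2$ solutions of $s\eta\phi=\phi''$ are the multiples of $\Ai(s^{1/3}\eta)$, and $\Ai(0)\Ai'(0)\ne0$. Hence $(\tilde\theta,\tilde W)$ is the pair $(\theta^b,W^b)$ associated with $\tilde P$. Then \eqref{P} gives $m\tilde P=0$. So $P=W=\theta_x=0$, and $\theta=0$ because it decays in $x$.
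\end{proof}

\begin{rem}\label{parts}
We keep the notation $\theta^e,W^e,\theta^b,W^b$ for the functions obtained by applying $\Op$ to \eqref{split}. Let $\|\bd\|$ be the norm in $\cY\times\cF$. Since $\sigma\ge\sigma_0/2$, Lemma \ref{symb} and Proposition \ref{op} give
\begin{equation}\label{bpart}
|\theta^b|\lesssim\|\bd\|R^{\ka-2}(1+\eta/R)^{-\frac32},\qquad|W^b|\lesssim\|\bd\|R^{\ka-4}(1+\eta/R)^{-1}.
\end{equation}
The function $\Op(-ilP/s)\bd$ has $x$-derivative $-P_z$ and vanishes at $x=-\infty$. It therefore equals $D$, and
\begin{equation}\label{D}
\|D\|_{C^+_{3-\ka,0}}\lesssim\|\bd\| .
\end{equation}
The proof above also shows that $(\theta^e,W^e,0)$ is the only element of $\cX$ with zero pressure that satisfies the first two lines of \eqref{L}, and that its norm is $\lesssim\|(f,g,h)\|_\cY$.
\end{rem}

\subsection{The forced part}

The symbols of $W^e$ and $\theta^e$ are holomorphic on all of $\Sigma$, so they have no upstream influence. Let $\Gamma_t$ be the boundary of $\{s\in\Sigma:|s|\ge1/t\}$, oriented upwards. For $t>0$ put
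\[
H_j(t)=\frac1{2\pi i}\int_{\Gamma_t}e^{st}M_j(s)\,ds,
\]
where
\[
M_1=G_D,\qquad M_2=G_NG_D,\qquad M_3(g,h)=G_Ng+\frac{\Ai(s^{1/3}\eta)}{s^{1/3}\Ai'(0)}h .
\]
These operators do not depend on $l$. We claim that, pointwise in $z$,
\begin{equation}\label{duh}
\begin{aligned}
W^e(x)&=\int_0^\infty H_1(t)f(x-t)\,dt,\\
\theta^e(x)&=\int_0^\infty\big[H_2(t)f_z(x-t)+H_3(t)(g,h)(x-t)\big]dt .
\end{aligned}
\end{equation}
Indeed, for the symbols of $W^e$ and $\theta^e$ we have $K_\tau(t)=0$ when $t<0$. When $t>0$ the contour can be moved to $\Gamma_t$. It then suffices to integrate first in $\tau$. To justify Fubini's theorem, note that $\int|\psi(\tau s)|\frac{d\tau}\tau\lesssim1$. For fixed $x$ and $s\in\Gamma_t$, Lemma \ref{green} and \eqref{far} show that $M(s)\hat\bd(x-t)$ is $O(|s|^{-1/3})$ if $t\le1$, and $O(|s|^{1/3}+|s|)$ if $t\ge1$. The constants are integrable in $l$.

In the next lemma $Y=\eta t^{-1/3}$, and
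\begin{align*}
\Phi_1(t,\eta)&=\frac{Ye^{-Y^3/9}}{3It},&\Phi_2(t,\eta)&=\frac{e^{-Y^3/9}}{It^{1/3}},\\
Q_1(t,\eta)&=t^{-1}Y^{-\frac12},&Q_2(t,\eta)&=t^{-\frac13}(1+Y)^{-\frac32}.
\end{align*}
Note that $\Phi_j\lesssim Q_j$, $\int\Phi_2\,d\eta=1$ and $\int Q_2\,d\eta=2$.

\begin{lem}\label{heat}
Let $\phi$ be bounded and continuous. For $j=1,2$,
\[
\Big|H_j(t)\phi-\Phi_j\int_0^{t^{1/3}}\eta'\phi\,d\eta'\Big|\lesssim Q_j\sup\eta^2|\phi| .
\]
Moreover, $|H_3(t)(g,h)|\lesssim Q_2\big(t^{-1/6}\sup\eta^{1/2}|g|+t^{-1/3}|h|\big)$.
\end{lem}

\begin{proof}
Assume $|\phi|\le\eta^{-2}$ and put $\mathsf a(\eta)=\Ai(s^{1/3}\eta)/\Ai(0)$. If $|s|=1$ and $\eta'\le1$, Taylor's formula and the Wronskian identity give
\[
|G_D(\eta,\eta')-\eta'\mathsf a(\eta)|\lesssim\eta'^2e^{-\eta}+\eta'\mathbf 1_{\eta<\eta'} .
\]
Using \eqref{Gbd} for $\eta'\ge1$, we obtain
\[
\Big|G_D\phi-\mathsf a\int_0^1\eta'\phi\,d\eta'\Big|\lesssim\log_+\frac1\eta+(1+\eta)^{-3}\lesssim\eta^{-\frac12}.
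\]
Now rescale to $s\in\Gamma_t$, where $r=|s|^{-1/3}\le t^{1/3}$. Let $\mathsf m=\int_0^{t^{1/3}}\eta'\phi\,d\eta'$. The part of this integral over $(r,t^{1/3})$ is at most $\log(t|s|)$. Hence
\[
|G_D\phi-\mathsf m\,\mathsf a|\lesssim\log(2t|s|)\,(\eta/r)^{-\frac12}.
\]
We have $G_N\mathsf a=-\mathsf a'/s$, because $(s\eta-\p_\eta^2)\mathsf a'=-s\mathsf a$ and $\mathsf a''(0)=0$. So Lemma \ref{green}(ii) gives
\[
|G_NG_D\phi+\mathsf m\,\mathsf a'/s|\lesssim\log(2t|s|)\,r^2(1+\eta/r)^{-\frac32}.
\]
After integration against $|e^{st}||ds|$ on $\Gamma_t$, these errors are $O(Q_1)$ and $O(Q_2)$. The bound for $H_3$ follows in the same way from Lemma \ref{green}(ii) and \eqref{airy}.

It remains to identify the main terms. A direct computation gives
\[
\eta\p_t\Phi_1=\p_\eta^2\Phi_1,\qquad \p_t\Phi_2=-\p_\eta\Phi_1,\qquad\int_0^\infty\Phi_1\,dt=1 .
\]
For ${\rm Re}\,s>0$, the Laplace transform of $\Phi_1$ is thus a bounded solution of $s\eta\phi=\phi''$ that tends to $1$ as $\eta\to0$. It equals $\mathsf a$. The transform of $\Phi_2$ is then $-\mathsf a'/s$. Laplace inversion along $\Gamma_t$ finishes the proof.
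\end{proof}

\section{Existence and uniqueness of classical solutions}

\begin{proof}[Proof of Theorem \ref{T2}]
There are three steps.\smallskip

\textbf{Step 1.} The fixed point.\smallskip

Let $\mathcal T\bu$ be the solution of \eqref{L} with data $(\cN(\bu),F)$. By uniqueness in Theorem \ref{T1}, it is real when $\bu$ is real. Theorem \ref{T1} and Proposition \ref{nonlin} give
\[
\|\mathcal T0\|_\cX\le C_1\delta,\qquad\|\mathcal T\bu-\mathcal T\bu'\|_\cX\le C_2(\|\bu\|_\cX+\|\bu'\|_\cX)\|\bu-\bu'\|_\cX .
\]
Choose $\delta_1=\min(\delta_*,\frac1{4C_2})$ and $\delta_0\le\frac{\delta_1}{2C_1}$. Then $\mathcal T$ is a contraction of the closed ball of radius $\delta_1$. Its fixed point satisfies
\begin{equation}\label{size}
\|(\theta,W,P)\|_\cX\le2C_1\delta,\qquad\|(f,g,h)\|_\cY\lesssim\delta^2 .
\end{equation}

\textbf{Step 2.} The displacement.\smallskip

By \eqref{size},
\begin{equation}\label{pt}
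|f|+|f_z|\lesssim\frac{\delta^2\langle x\rangle^{-\frac{13}{12}}}{(R+\eta)^2},\qquad
\eta^{\frac12}|g|\lesssim\delta^2\langle x\rangle^{-\frac{11}{12}},\qquad|h|\lesssim\delta^2\langle x\rangle^{-\frac34}.
\end{equation}
So \eqref{duh} and Lemma \ref{heat} give
\[
\int_0^\infty|\theta^e|\,d\eta\lesssim\delta^2\int_0^\infty\Big[\frac{\log(2+t)}{\langle x-t\rangle^{13/12}}+\frac{t^{-1/6}}{\langle x-t\rangle^{11/12}}+\frac{t^{-1/3}}{\langle x-t\rangle^{3/4}}\Big]dt .
\]
The right side is finite and tends to $0$ as $x\to-\infty$. By \eqref{bpart}, $\int|\theta^b|\,d\eta\lesssim\delta\langle x\rangle^{-1/4}$. Hence $\theta(x,\cdot,z)\in L^1$, and its norm tends to $0$ as $x\to-\infty$, uniformly in $z$. Define
\[
A=\int_0^\infty\theta\,d\eta-F .
\]
Then $A\to0$ upstream. Since $|\theta_x|\lesssim(1+\eta)^{-3/2}$, we may differentiate under the integral. The last line of \eqref{L} becomes $P=\cR\p_xA$.\smallskip

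\textbf{Step 3.} Return to physical variables.\smallskip

Put $\rho=1-\theta=\omega^{-1}\in[\frac12,\frac32]$. Since $\omega_\eta=\omega^2\theta_\eta$, the equations \eqref{L}--\eqref{N} say that
\begin{gather}
\eta W_x+WW_z-P_xW_\eta-\omega^2W_{\eta\eta}=-P_z,\label{c1}\\
\eta\rho_x+(W\rho)_z+\p_\eta(\omega_\eta-\rho P_x)=0,\qquad(\omega_\eta-\rho P_x)|_{\eta=0}=0 .\label{c2}
\end{gather}
The function $\mathsf y(x,\eta,z)=\int_0^\eta\rho\,d\eta'$ is $C^1$, and $C^2$ in $\eta$. Let $\eta=u(x,y,z)$ be the inverse of $y=\mathsf y(x,\eta,z)$. Define $w$ and $v$ by evaluating $W$ and
\[
V=\omega_\eta-\rho P_x+\eta\,\mathsf y_x+W\mathsf y_z
\]
at $\eta=u$. Then $u=v=w=0$ at $y=0$, and
\[
u_y=\omega,\qquad u_{yy}=\omega\omega_\eta,\qquad u_x=-\omega\,\mathsf y_x,\qquad u_z=-\omega\,\mathsf y_z .
\]
It follows that
\[
uu_x+vu_y+wu_z=\omega(\omega_\eta-\rho P_x)=u_{yy}-P_x .
\]
By this identity and the chain rule, $uw_x+vw_y+ww_z-w_{yy}$ equals the left side of \eqref{c1}. This is the second equation of \eqref{TD}. Next, \eqref{c2} gives $V_\eta=-\rho W_z+\mathsf y_x+W_\eta\mathsf y_z$. Therefore
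\[
v_y=\omega V_\eta=-u_x-(W_z+W_\eta u_z)=-u_x-w_z .
\]
All these derivatives are continuous up to the wall. The conditions as $y\to\infty$ and as $x\to-\infty$ follow from $u-y=\int_0^u\theta\,d\eta$, Step 2, and the decay of $W$ and $P$. The pointwise bounds follow from $u_y=\omega$, $w_y=\omega W_\eta$ and \eqref{aux2}.
\end{proof}

\section{The far wake}

Let $(\theta,W,P)$ be the solution of Theorem \ref{T2}. Every element of $C^\pm_{p,c}$ extends holomorphically to $|{\rm Im}\,z|<\sigma_0/2$ with the same pointwise bounds. By \eqref{D}, $|P|+|D|\lesssim\delta\langle x\rangle^{-11/12}$ in this strip. So $\cE$ is holomorphic there, and $|\cE|\lesssim\delta^2$. We first compute the moment of $f$ that appears in Lemma \ref{heat}.

\begin{lem}\label{tail}
Let $f_\infty=-P_xD-DD_z$. Then $\int_\R f_\infty\,dx=-\cE'(z)$. For real $z$, $r\ge1$ and $n=0,1$,
\[
|\p_z^nf_\infty|\lesssim\delta^2\langle x\rangle^{-\frac{11}6},\qquad
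\Big|\int_0^r\eta\,\p_z^nf\,d\eta-\p_z^nf_\infty\log r\Big|\lesssim\delta^2\langle x\rangle^{-\frac{13}{12}} .
\]
\end{lem}

\begin{proof}
We work in the complex strip and obtain $z$-derivatives from Cauchy's estimate on smaller strips. The bound on $f_\infty$ is then immediate. Since $D_x=-P_z$, integration by parts gives
\[
\int_\R f_\infty\,dx=-\int_\R(PP_z+DD_z)\,dx=-\cE' .
\]

Put $Z=W-D/\eta$. Then $\eta Z_x=W_{\eta\eta}+f=O(\delta R^{\ka-3}(R+\eta)^{-2})$. Integrating from $x=-\infty$, we get $|Z|\lesssim\delta\eta^{\ka-3}=\delta\eta^{-11/4}$ for $\eta\ge1$. In the same range $|Z_{\eta\eta}|\lesssim\delta\eta^{-2}$. So \eqref{interp} with $\lambda=\eta^{-1/4}$ gives $|Z_\eta|\lesssim\delta\eta^{-9/4}$. Now
\[
f-\frac{f_\infty}{\eta^2}=(\omega^2-1)W_{\eta\eta}+P_xZ_\eta-\frac12\p_z\Big[Z\Big(W+\frac D\eta\Big)\Big].
\]
For $\eta\ge R$, the three terms are at most $C\delta^2$ times $R^{-3}\eta^{-5/2}$, $R^{-19/4}\eta^{-9/4}$ and $R^{-7/4}\eta^{-15/4}$. Hence
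\[
|\p_z^n(f-f_\infty\eta^{-2})|\lesssim\delta^2R^{-\frac{13}4}\eta^{-\frac94},\qquad\eta\ge R .
\]
By \eqref{pt}, the region $\eta\le R$ contributes $O(\delta^2R^{-13/4})$ to the moment. The quantity $|\p_z^nf_\infty|\log R$ has the same bound. Since $R^{-13/4}=\langle x\rangle^{-13/12}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $x\ge2$ and a real $z$.\smallskip

\textbf{Step 1.} Asymptotics in Crocco variables.\smallskip

For functions of $\eta$ define
\[
\|\phi\|_{(1)}=x^{\frac56}\sup\eta^{\frac12}|\phi|,\qquad\|\phi\|_{(2)}=\|\phi\|_{L^1}+x^{\frac13}\|\phi\|_{L^\infty}.
\]
Then $\|Q_1(t)\|_{(1)}=(x/t)^{5/6}$ and $\|Q_2(t)\|_{(2)}=2+(x/t)^{1/3}$. Since $|t\p_t\Phi_j|\lesssim Q_j$,
\begin{equation}\label{lip}
\|\Phi_j(t)\log t-\Phi_j(x)\log x\|_{(j)}\lesssim\frac{|x-t|}x\log x\qquad\text{for }|x-t|\le\frac x2 .
\end{equation}
We claim that
\begin{equation}\label{asy}
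\big\|W+\tfrac13\cE'\,\Phi_1(x)\log x\big\|_{(1)}+\big\|\theta+\tfrac13\cE''\,\Phi_2(x)\log x\big\|_{(2)}\lesssim\delta^2+\delta x^{-\frac14}.
\end{equation}

By \eqref{bpart}, $W^b$ and $\theta^b$ contribute $O(\delta x^{-1/4})$. For $W^e$ and $\theta^e$ we insert Lemma \ref{heat} and \eqref{pt} into \eqref{duh}. The term $H_3$ contributes at most
\[
C\delta^2\int_0^\infty\Big(1+\frac{x^{1/3}}{t^{1/3}}\Big)\Big[\frac{t^{-1/6}}{|x-t|^{11/12}}+\frac{t^{-1/3}}{|x-t|^{3/4}}\Big]dt\lesssim\delta^2x^{-\frac1{12}} .
\]
The error terms of $H_1$ and $H_2$ contribute at most
\[
C\delta^2\int_0^\infty\big(1+(x/t)^{\frac56}\big)\langle x-t\rangle^{-\frac{13}{12}}dt\lesssim\delta^2 .
\]
What remains is, for $j=1,2$,
\[
\int_0^\infty\Phi_j(t)\int_0^{t^{1/3}}\eta'\,\p_z^{j-1}f(x-t,\eta',z)\,d\eta'\,dt .
\]
The inner integral is $O(\delta^2\langle x-t\rangle^{-13/12}\log(2+t))$. So the region $|x-t|\ge x/2$ contributes $O(\delta^2x^{-1/12}\log x)$. In the region $|x-t|\le x/2$ we have $t\ge1$. By Lemma \ref{tail}, we may replace the inner integral there by $\frac13\p_z^{j-1}f_\infty(x-t,z)\log t$, at a cost $O(\delta^2)$. By \eqref{lip} and the decay of $f_\infty$, we may then replace $\Phi_j(t)\log t$ by $\Phi_j(x)\log x$ and extend the integral to all $t\in\R$, at the same cost. The result is $-\frac13\cE^{(j)}(z)\Phi_j(x)\log x$. This proves \eqref{asy}.\smallskip

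\textbf{Step 2.} Asymptotics in physical variables.\smallskip

We have $\int_0^\eta\Phi_2(x,\eta')\,d\eta'=\Psi(\eta x^{-1/3})$ and $|F|\lesssim\delta x^{-1/12}$. So \eqref{asy} gives the formula for $A$. It also gives the formulas for $u-y$ and $w$ with $ux^{-1/3}$ in place of $Y$. Since $|u/y-1|\lesssim\delta x^{-1/4}$, replacing $u$ by $y$ in the main terms produces admissible errors. The formula for the wall shear follows from $\omega=1+\theta+O(\delta^2x^{-1/2})$.\smallskip

\textbf{Step 3.} Nondegeneracy.\smallskip

Let $z\in\R$. Then $\cE\ge0$ is the Fourier transform of an $L^1$ function, so $\cE\to0$ as $|z|\to\infty$. Suppose that $\cE''$ does not take both signs. A bounded convex or concave function on $\R$ is constant, so $\cE\equiv0$ and hence $P\equiv0$. Since $\cR$ is injective on $L^2_x$ and $A\to0$ upstream, we get $A\equiv0$.

By Remark \ref{parts}, $(\theta,W)=(\theta^e,W^e)$, and so
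\[
\|(\theta,W,0)\|_\cX\lesssim\|\cN(\theta,W,0)\|_\cY\lesssim\delta\,\|(\theta,W,0)\|_\cX .
\]
For $\delta_0$ small this forces $\theta=0$. Thus $F=\int\theta\,d\eta-A\equiv0$.
\end{proof}

\appendix
\section{The physical derivation of the equations}

We recall the formal expansions of \cite{SSB}. They are not used in the proofs. Let $\epsilon={\rm Re}^{-1/8}$, let $(x_*,y_*,z_*)$ be the dimensionless physical coordinates, and put $(x_*-1,z_*)=\epsilon^3(x,z)$. The wall is $y_*=\epsilon^5F(x,z)$. The oncoming profile $U_0(\epsilon^{-4}y_*)$ is normalized by $U_0'(0)=U_0(\infty)=1$.

In the main deck, $y_*=O(\epsilon^4)$, the disturbance is inviscid and the pressure $\epsilon^2P$ does not depend on $y_*$. To leading order in each component, the velocity is
\[
\big(U_0+\epsilon AU_0',\ -\epsilon^2U_0\,\p_xA,\ \epsilon^2D/U_0\big),\qquad\p_xD=-\p_zP .
\]

In the upper deck, $y_*=\epsilon^3\bar y$, the disturbance $\epsilon^2(\bar u,\bar v,\bar w,\bar p)$ solves the Euler equations linearized at a uniform stream. So $\bar p$ is harmonic. Matching with the main deck gives $\p_{\bar y}\bar p=\p_x^2A$ and $\bar p=P$ at $\bar y=0$. The decaying solution yields $P=\cR\p_xA$ and $(\bar u,\bar w)|_{\bar y=0}=(-P,D)$.

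In the lower deck, $y_*=\epsilon^5(y+F)$, write the velocity as
\[
\big(\epsilon u,\ \epsilon^3(v+u\p_xF+w\p_zF),\ \epsilon w\big).
\]
The leading terms of the Navier--Stokes equations are the first three equations of \eqref{TD}. Matching with the main deck gives $u-y\to A+F$ and $w\sim D/y$.

\end{document}
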